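# A short proof that invariable generation does not pass to finite index subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goffer and Lazarovich, and independently Minasyan, constructed a finitely invariably generated group with a subgroup of index 2 that is not invariably generated. Both proofs use iterated small cancellation over hyperbolic groups. We give a short, self-contained proof that uses only finitary permutations and a dimension count. The example can be taken to be amenable, or to be invariably generated by two elements. The method also gives a finitely generated group that is invariably generated but not finitely invariably generated.

## 1. Introduction

A subset $S$ of a group $G$ *invariably generates* $G$ if no proper subgroup of $G$ contains a conjugate of every element of $S$. The group is *IG* if it has such a subset, and *FIG* if it has a finite one. Thus $G$ fails to be IG exactly when some proper subgroup meets every conjugacy class.

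Wiegold [W] and Kantor, Lubotzky and Shalev [KLS] asked whether these properties pass to subgroups of finite index. They do not.

**Theorem 1** (Goffer–Lazarovich [GL], Minasyan [M]). *There is a FIG group with a subgroup of index 2 that is not IG.*

**Previous proofs.** The proofs in [GL] and [M] are the only ones I know, and they are the ones cited in the recent survey [H]. Both build the group as a direct limit of hyperbolic groups, alternating HNN extensions with small cancellation quotients. Both rely on Ol'shanskii's small cancellation theory over hyperbolic groups, and both carry a list of quasiconvexity and conjugacy conditions through the induction. The resulting groups are invariably generated by two elements and contain non-abelian free subgroups. Minasyan's group is also torsion-free.

**What is new.** We prove Theorem 1 from scratch, with no hyperbolic groups, HNN extensions or small cancellation.

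- Section 2 gives the new construction. From any infinite periodic FIG group $Q$ with a subgroup of index 2, we write down the example as a permutation group and check its two properties directly.
- Such groups $Q$ were known before [GL, M]; the Grigorchuk group is one [KLS, Corollary 2.7]. So that nothing has to be quoted, Section 3 constructs one by a short Golod–Shafarevich argument, given in full.

These two sections are the whole proof. Section 4 adds three complements, none of which is needed for Theorem 1:

- an example invariably generated by two elements;
- an explicit amenable example, which appears to be the first;
- a short proof of the second result of [GL, M], that a finitely generated IG group need not be FIG.

All our examples are periodic, so we do not recover Minasyan's torsion-free refinement.

**Conventions.** Groups act on the left. A group is *periodic* if each of its elements has finite order. A permutation is *finitary* if it has finite support, and $\operatorname{FSym}(Y)$ is the group of finitary permutations of $Y$. It is generated by the transpositions.

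## 2. The construction

Let $A$ and $B$ be infinite periodic FIG groups, and let $B$ act transitively on an infinite set $\Omega$. For Theorem 1 it is enough to take $A=B=\Omega$.

Put $Y=A\sqcup\{*\}$. The group $A$ acts on $Y$, by left multiplication on $A$ and fixing $*$. Hence $A\times B$ acts coordinatewise on $Y\times\Omega$. It permutes the *rows* $Y_\omega=Y\times\{\omega\}$ transitively.

Let $K$ be the group of finitary permutations of $Y\times\Omega$ that map each row to itself. Define
$$G=K\rtimes(A\times B),$$
with its natural action on $Y\times\Omega$. We regard $K$, $A$ and $B$ as subgroups of $G$.

**Proposition 2.**

1. *$G$ is FIG.*
2. *If $A_0$ is an infinite proper subgroup of $A$, then $N=K\rtimes(A_0\times B)$ is not IG.*

The first part rests on a generation criterion.

**Lemma 3.** *A subgroup $H\le G$ equals $G$ provided that*

- *(a) $H$ maps onto $G/K=A\times B$;*
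- *(b) $H\cap K$ contains a transposition;*
- *(c) some element of $H$ maps some row to itself and fixes no point of that row.*

*Proof.* By (a), $H$ is transitive on the rows. Conjugating inside $H$, we therefore find elements as in (b) and (c) for every row.

Let $a_1,\dots,a_n$ generate $A$. By (a), there are $k_i\in K$ with $k_ia_i\in H$. Since there are infinitely many rows, some row $Y_\omega$ is fixed pointwise by $k_1,\dots,k_n$. On this row $k_ia_i$ acts exactly as $a_i$ does. So these elements generate a group that fixes $(*,\omega)$ and is transitive on the rest of the row.

By (c), the setwise stabilizer of $Y_\omega$ in $H$ also contains an element that moves $(*,\omega)$. This stabilizer is therefore 2-transitive on $Y_\omega$. Since $H\cap K$ contains one transposition in $Y_\omega$, it contains all of them. By transitivity on the rows, it contains all transpositions in all rows. Thus $K\le H$, and (a) gives $H=G$. ∎

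*Proof of Proposition 2(1).* Let $S_A$ and $S_B$ be finite invariable generating sets of $A$ and $B$. Fix $\omega\in\Omega$ and $a\in A\setminus\{1\}$, and let $\tau\in K$ interchange $(*,\omega)$ and $(1,\omega)$.

The element $\tau a$ maps $Y_\omega$ to itself and fixes no point of it. Indeed, identifying $Y_\omega$ with $Y$, it sends $*$ to $1$, sends $a^{-1}$ to $*$, and sends every other $y$ to $ay\ne y$.

Suppose that $H\le G$ contains a conjugate of each element of the finite set
$$S_A\cup S_B\cup\{\tau,\ \tau a\}.$$
The image of $H$ in $A\times B$ contains both $A$ and $B$, so (a) holds. The conjugate of $\tau$ gives (b), and the conjugate of $\tau a$ gives (c). Hence $H=G$. ∎

*Proof of Proposition 2(2).* Put $Z=A_0\cup\{*\}$, and let $P$ be the setwise stabilizer of $Z\times\Omega$ in $N$. Then $P$ contains $A_0\times B$. It does not contain $K$, because $\emptyset\ne Z\ne Y$. We show that this proper subgroup meets every conjugacy class of $N$.

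Let $g=kab\in N$, with $k\in K$, $a\in A_0$ and $b\in B$. Since $a$ and $b$ have finite order, the support of $k$ lies in a finite set $E\times F$, where $E\subset Y$ is $a$-invariant and $F\subset\Omega$ is $b$-invariant.

All cycles of $a$ on $A$ have the same finite length, and $A_0$ is a union of infinitely many of them. Pair the finitely many cycles in $E\setminus Z$ with distinct cycles in $A_0\setminus E$. Swap the two cycles of each pair by a rule $a^iy\leftrightarrow a^iy'$. This defines $\pi\in\operatorname{FSym}(Y)$ that commutes with $a$ and satisfies $\pi(E)\subseteq Z$.

Let $c\in K$ act as $\pi$ on the rows indexed by $F$, and trivially on all other rows. Then $c$ commutes with $a$. It also commutes with $b$, because $F$ is $b$-invariant. Therefore
$$cgc^{-1}=(ckc^{-1})\,ab.$$
The support of $ckc^{-1}$ lies in $\pi(E)\times F\subseteq Z\times\Omega$. Hence $cgc^{-1}\in P$. ∎

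The last proof combines two known ideas. One is that $\operatorname{FSym}(\mathbb N)$ is not IG, because every support can be conjugated into the even numbers (see [Ge]). The other, conjugating by the same element in all coordinates of a finite orbit, is used by Cox for wreath products [C, Section 3]. The passage from one transposition to all of them in Lemma 3 is classical and goes back to Jordan.

## 3. An infinite periodic FIG group

The next lemma is Golod's construction of periodic groups [Go], with one extra family of relations. The dimension count is that of Golod and Shafarevich, in Vinberg's filtered form (see [E]). Adding relations of high degree to force a pro-$p$ dense subgroup to be the whole group is a device of Ershov and Jaikin-Zapirain [EJ].

**Lemma 4.** *For every prime $p$ there is an infinite $p$-group $Q_p$, invariably generated by two elements $a,b$, with a homomorphism $Q_p\to\mathbb Z/p$ sending $a$ to $1$.*

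*Proof.* Let $R=\mathbb F_p\langle\langle x,y\rangle\rangle$ be the ring of power series in two non-commuting variables. Let $M_n$ be the ideal of series with no terms of degree less than $n$; thus $M_n=R$ for $n\le0$. Let $L$ be the group generated by the units $a=1+x$ and $b=1+y$. It is countable, and we list its elements as $g_8,g_9,g_{10},\dots$.

*The relations.* Fix $d\ge8$. The image of $L$ in $R/M_d$ lies in the finite $p$-group $1+M_1/M_d$. Maximal subgroups of finite $p$-groups are normal, so this image is generated by the images of $a$ and $g_dbg_d^{-1}$. We can therefore choose $w_d\in\langle a,\,g_dbg_d^{-1}\rangle$ and a power $e_d$ of $p$ such that
$$r_d:=w_d-b\in M_d,\qquad s_d:=g_d^{e_d}-1\in M_d .$$
Let $I$ be the two-sided ideal generated by all the $r_d$ and $s_d$, and let $Q_p$ be the image of $L$ in $R/I$.

The relations $s_d=0$ make $Q_p$ a $p$-group. The relations $r_d=0$ give $Q_p=\langle a,gbg^{-1}\rangle$ for every $g\in Q_p$, so $\{a,b\}$ invariably generates $Q_p$. Since $I\subseteq M_2$, the coefficient of $x$ defines the required homomorphism.

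*The group is infinite.* Put $I_n=I+M_n$ and $c_n=\dim R/I_n$. Then $c_n=0$ for $n\le0$, and $c_1=1$. The space $R/I_n$ is spanned by monomials in $a-1$ and $b-1$, hence by the image of $Q_p$. So $|Q_p|\ge c_n$, and it suffices to show that $c_n\to\infty$.

Let $n\geq 1$. Since $R=\mathbb F_p\oplus Rx\oplus Ry$, the subspace
$$U:=IM_1+M_n=I_{n-1}x\oplus I_{n-1}y$$
has codimension $1+2c_{n-1}$ in $R$. Since $R=\mathbb F_p+M_1$, we also have
$$I_n=U+\sum_{d\ge8}(Rr_d+Rs_d).$$
For $r\in\{r_d,s_d\}$ we have $I_{n-d}\,r\subseteq U$, so the image of $Rr$ in $R/U$ has dimension at most $c_{n-d}$. Consequently
$$c_n\ \ge\ 1+2c_{n-1}-2\sum_{d\ge8}c_{n-d}.$$

We deduce by induction that $c_n\ge\frac32c_{n-1}$ for all $n$. This is clear for $n\le1$. If it holds for all indices below $n$, then $c_{n-d}\le(2/3)^{d-1}c_{n-1}$. Since
$$\sum_{d\ge8}(2/3)^{d-1}=\frac{128}{729}<\frac14,$$
we get $c_n\ge 2c_{n-1}-\frac12c_{n-1}=\frac32c_{n-1}$. Hence $c_n\to\infty$. ∎

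**Proof of Theorem 1.** Apply Proposition 2 with $A=B=Q_2$, with $\Omega=Q_2$ under left multiplication, and with $A_0$ the kernel of $Q_2\to\mathbb Z/2$. Then $G$ is FIG, $N$ is not IG, and $[G:N]=[A:A_0]=2$. ∎

## 4. Complements

The group $K$ is locally finite and $G/K$ is periodic, so every group $G$ from Section 2 is periodic.

### 4.1. Two invariable generators suffice

**Theorem 5.** *There is a periodic group that is invariably generated by two elements and has a non-IG subgroup of index 2.*

*Proof.* Write $a_p,b_p$ for the generators of $Q_p$ from Lemma 4, and let $z$ generate a group of order 2. In Section 2 take
$$A=Q_3\times\langle z\rangle,\qquad A_0=Q_3,\qquad B=Q_5,\qquad \Omega=Q_5/\langle a_5\rangle .$$
Then $N$ has index 2 in $G$ and is not IG.

The element $\alpha=a_3a_5$ has odd order and preserves the row indexed by the coset $\langle a_5\rangle$. On this row it has one fixed point, and all its other cycles have the same odd length $m=\operatorname{ord}(a_3)\ge3$. Let $D$ consist of the fixed point and two of these cycles, so that $|D|=2m+1$.

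Choose $k\in K$, supported in $D$, such that $u=k\alpha$ acts on $D$ with two cycles, of lengths $2$ and $2m-1$. Then $u$ preserves the row and fixes no point of it. Moreover, for the odd number $e=(2m-1)\operatorname{ord}(\alpha)$, the power $u^e$ is a transposition in $K$.

Put $v=b_3zb_5$, and suppose that $H\le G$ contains conjugates of $u$ and $v$. Then conditions (b) and (c) of Lemma 3 hold. The three components of any element of $Q_3\times\langle z\rangle\times Q_5$ have pairwise coprime orders, so each is a power of that element. The image of $H$ in $A\times B$ therefore contains conjugates of $a_3,b_3,z,a_5,b_5$. This gives (a), so $H=G$. ∎

### 4.2. An explicit amenable example

This is the only place where we quote results. The first Grigorchuk group $\mathfrak G$ is an infinite finitely generated 2-group of subexponential growth, and so is amenable [Gr]. All its maximal subgroups have index 2 by a theorem of Pervova [P], and hence it is FIG [KLS, Corollary 2.7].

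Take $A=B=\Omega=\mathfrak G$ in Proposition 2, and let $A_0$ be any subgroup of index 2. Then $G$ is an extension of a locally finite group by $\mathfrak G\times\mathfrak G$, so it is amenable. This proves:

**Theorem 6.** *There is an amenable periodic FIG group with a non-IG subgroup of index 2.*

### 4.3. A finitely generated IG group that is not FIG

Such groups were also first constructed in [GL, M], answering a question of Cox [C].

Let $G$ be the group from the proof of Theorem 1, and put $\Lambda=G\times G$. Then $\Lambda$ is periodic and FIG. It has elements of every finite order, because $K$ does.

**Theorem 7.** *Let $\Lambda$ act on itself by left multiplication. Then $W=\operatorname{FSym}(\Lambda)\rtimes\Lambda$ is finitely generated and IG, but not FIG.*

*Proof.* *Finite generation.* Let $T\not\ni1$ be a finite generating set of $\Lambda$. The $\Lambda$-conjugates of the transpositions $(1\ t)$, $t\in T$, are the transpositions along the edges of a connected Cayley graph. They generate $\operatorname{FSym}(\Lambda)$. So $T$ and the transpositions $(1\ t)$ generate $W$.

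*$W$ is not FIG.* Take finitely many elements $w_i\in W$, with images $\lambda_i\in\Lambda$. Each $w_i$ has infinitely many cycles of length $\operatorname{ord}(\lambda_i)$, so it preserves a set of size $n=\prod_j\operatorname{ord}(\lambda_j)$. Since $W$ is transitive on sets of size $n$, every $w_i$ is conjugate into the stabilizer of one fixed such set. That stabilizer is a proper subgroup.

*Any subgroup $J\le W$ that maps onto $\Lambda$ has a cofinite orbit.* Let $g_1,\dots,g_l$ generate $G$. There is a finite set $E\subset G$ such that $J$ contains elements agreeing with the translations $(g_i,1)$ and $(1,g_i)$ outside $E\times E$. For $h\notin E$, each of the sets $G\times\{h\}$ and $\{h\}\times G$ therefore lies in a single $J$-orbit. Every set of the first kind meets every set of the second kind. So their union, the complement of $E\times E$, lies in one orbit.

*$W$ is IG.* Let $H\le W$ meet every conjugacy class. Since $\Lambda$ is IG, $H$ maps onto $\Lambda$ and so has a cofinite orbit. For every $n$ it contains an element all of whose cycles have length $n$, so it has no finite orbit. Thus $H$ is transitive.

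For $\lambda\ne1$, the element $(1\ \lambda)\lambda$ has a fixed point. By transitivity of $H$, the stabilizer $H_1$ of the point $1$ contains a conjugate of this element. So the image of $H_1$ meets every conjugacy class of $\Lambda$. Hence $H_1$ also maps onto $\Lambda$, and has a cofinite orbit.

Write $x\sim y$ if $x=y$ or $(x\ y)\in H$. This is an $H$-invariant equivalence relation on $\Lambda$. Its classes all have the same cardinality $m$, and $m\ge2$ because $H$ contains a transposition.

Suppose that $m$ is finite, and take an $(m+1)$-cycle $h\in H$. A class containing both a fixed point and a moved point of $h$ would be $h$-invariant. It would then contain all $m+1$ moved points, which is impossible. So the support of $h$ is a union of classes. This gives $m\mid m+1$, a contradiction.

The classes are therefore infinite. The class of $1$ is $H_1$-invariant, so it is cofinite, and hence it is the only class. Thus $H$ contains $\operatorname{FSym}(\Lambda)$, and $H=W$. ∎

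If $G$ is instead the group of Theorem 6, the same proof applies and $W$ is amenable.
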